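# The smallest convex hull of n unit discs, for every n

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Fejes Tóth conjectured that a packing of n unit discs whose convex hull has least area is a hexagonal piece of the densest lattice packing. Wegner's inequality (1986) proves this outside an exceptional set of integers of density 1/24, beginning with 121. We prove the conjecture for every n and determine all optimal packings. The proof combines area compensation for obtuse Delone triangles with a random rounding of edge directions. The rounding also gives a sharp weighted form of Harborth's contact bound. This extends finite crystallization for Radin's soft discs from interaction range 1.152… to range √3.

## 1. Results

Call a finite set $X\subset\mathbb R^2$ *separated* if its points have mutual distances at least 1. Let $\Lambda$ be the triangular lattice with edge length 1.

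A *Groemer set* is a set congruent to $\Lambda\cap H$, where $H$ is a convex polygon made of unit lattice triangles, or a segment made of unit lattice edges. Its *perimeter* is that of $H$, a segment being counted twice. If $X$ is a Groemer set, the unit discs centred at the points of $2X$ form a *Groemer packing*. Put
$$\beta_0(n)=\big\lceil\sqrt{12n-3}\,\big\rceil-3 .$$

### The convex hull problem

Fejes Tóth [6] conjectured that the packings of n unit discs with convex hull of least area are pieces of the hexagonal packing, as close to a regular hexagon as possible. Building on Groemer [8], Wegner [11] proved that the area is at least
$$2\sqrt3\,(n-1)+(2-\sqrt3)\,\beta_0(n)+\pi ,$$
with equality exactly for the packings given by Groemer sets of perimeter $\beta_0(n)$.

Such a set need not exist, and then n is called *exceptional*. Böröczky and Ruzsa [2] showed that n is exceptional if and only if
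$$(\beta_0(n)+3)^2+3-12n=9^j(3k+2)\quad\text{for some integers } j,k\ge0. \tag{1}$$
These integers have density 1/24, and the first is 121. To my knowledge the conjecture has remained open for all of them; see [2], [5, final section] and [13].

**Theorem 1.** Let $n\ge2$. Put $\beta(n)=\beta_0(n)+1$ if (1) holds, and $\beta(n)=\beta_0(n)$ otherwise. The least area of the convex hull of n non-overlapping unit discs is
$$2\sqrt3\,(n-1)+(2-\sqrt3)\,\beta(n)+\pi .$$
It is attained exactly by the Groemer packings given by n-point Groemer sets of perimeter $\beta(n)$.

For example, the minimum for 121 discs is $74+203\sqrt3+\pi$. The proof does not use Wegner's theorem and needs no computer.

### Crystallization

Harborth [9] proved that a separated n-point set has at most $\lfloor3n-\sqrt{12n-3}\rfloor$ pairs at distance 1, and that subsets of $\Lambda$ attain this bound. Heitmann and Radin [10] proved that every extremal set is congruent to a subset of $\Lambda$.

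We show that the same bound holds when longer distances also count. Define
$$f(\ell)=\frac6\pi\arccos\frac\ell2-1\quad(1\le \ell\le\sqrt3),\qquad f(\ell)=0\quad(\ell\ge\sqrt3).$$
Thus $f(1)=1$ and $f(\sqrt2)=\frac12$.

**Theorem 2.** Every separated set $X$ of $n\ge1$ points satisfies
$$\sum_{\{p,q\}\subset X}f(|p-q|)\le\big\lfloor 3n-\sqrt{12n-3}\big\rfloor .$$
This becomes false if $f$ is increased at any single $\ell\geq 1$.

**Corollary 3.** Let $V=+\infty$ on $[0,1)$, $V(1)=-1$, $V>-f$ on $(1,\sqrt3)$, and $V=0$ on $[\sqrt3,\infty)$. For every n, the minimum of $\sum_{i<j}V(|x_i-x_j|)$ over $x_1,\dots,x_n\in\mathbb R^2$ is $-\lfloor3n-\sqrt{12n-3}\rfloor$. Every minimizer is congruent to a subset of $\Lambda$.

In particular, this holds for the soft disc potentials, given for $\ell\geq1$ by $V(\ell)=-\max\{0,(L-\ell)/(L-1)\}$, whenever $1<L\le\sqrt3$.

For soft discs, Radin [12] proved this with $L=25/24$. The best previous range I know of is $L<1/(2\sin\frac\pi7)=1.152\ldots$, due to Del Nin and De Luca [3]. For $L>\sqrt3$ the energy formula fails, because second neighbours in $\Lambda$ interact.

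### Method

We use an idea of Böröczky, Heppes and Makai [1], developed for packings of strings of balls. In the Delone triangulation of a saturated set, pass from an obtuse triangle to its neighbour across the longest side. This relation has no cycles, and the neighbour's surplus area compensates for the obtuse triangle. Here the surplus pays for long edges. Triangles near the boundary are peeled off, in the spirit of Folkman and Graham [7].

The new ingredient is to round all edge directions to six directions, using a random threshold. The surplus area then bounds the expected number of defects in the rounding. A rounding without defects produces a Groemer set.

## 2. Rounding directions

Fix a separated set $X$ and choose $\theta$ uniformly in $[0,\pi/3)$. We discard the finitely many $\theta$ for which a difference of two points of $X$ has direction $\theta$ modulo $\pi/3$.

At each point, the six rays with directions $\theta+j\pi/3$ bound six open *sectors*, numbered counterclockwise by $j$ modulo 6. The *size* of an angle spanned by points of $X$ is the number of these rays, drawn from its apex, that lie inside it.

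Size is additive, and a straight angle has size 3. An angle $\alpha$ has expected size $3\alpha/\pi$. The angles of a triangle partition the directions modulo $\pi$, so their sizes sum to 3. By triangulation,
$$\text{the interior angles of a simple } m\text{-gon have total size }3m-6. \tag{2}$$

A *θ-graph* is a plane straight-line graph with vertices in $X$ that has at most one edge in each sector at each vertex. Any angle between two edges of a θ-graph has size at least 1. Subgraphs of θ-graphs are θ-graphs. Harborth's induction [9] carries over to these graphs.

**Lemma 4.** A θ-graph with $n\ge1$ vertices and $e$ edges satisfies $3n-e\ge\sqrt{12n-3}$.

*Proof.* Write $r=3n-e$ and $s(n)=\sqrt{12n-3}$. We use induction on n. The cases $n\le2$ are clear, so let $n\ge3$.

Suppose the graph is not 2-connected. Then it is the union of two graphs with $n_1,n_2\ge2$ vertices that share exactly one vertex. Since $s$ is concave, $s(1)=3$ and $n_1+n_2=n+1$, we get
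$$r\ge s(n_1)+s(n_2)-s(1)\ge s(n).$$

Otherwise the outer boundary is a simple $b$-gon, and Euler's formula gives $b\le r-3$. If $b=n$, then $r\ge n+3>s(n)$. So assume $b<n$.

The interior angle at a boundary vertex $v$ has size at least $\deg v-1$. By (2), the degrees of the boundary vertices sum to at most $4b-6$. Hence at most $3b-6$ edges meet these vertices. Deleting them and applying induction gives $r-6\ge s(n-b)$. Therefore
$$(r-6)^2\ge12(n-r+3)-3,$$
which is $r^2\ge12n-3$. ∎

Define a graph $G_\theta$ on $X$ as follows. Join $p$ and $q$ if $q-p$ is at distance less than 1 from both unit vectors bounding its sector. This condition is symmetric in $p$ and $q$.

**Lemma 5.** Two points at distance $\ell$ are joined in $G_\theta$ with probability $f(\ell)$. Moreover, $G_\theta$ is a θ-graph.

*Proof. The probability.* A vector of length $\ell<2$ is at distance less than 1 from a unit vector exactly when the angle between them is less than $\arccos(\ell/2)$. For $\ell\ge2$ this never happens.

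The two relevant angles are $\varphi$ and $\pi/3-\varphi$, with $\varphi$ uniform in $(0,\pi/3)$. Since $\arccos(\ell/2)\le\pi/3$, the admissible $\varphi$ form an interval of length $\max\{0,2\arccos(\ell/2)-\pi/3\}$. This gives $f(\ell)$.

*One edge per sector.* Let $u,u'$ be the unit vectors bounding a sector, and let $v$ be an edge vector in it. Choose coordinates in which $u,u'$ are the points $(\pm\frac12,0)$, so that the points $0$ and $u+u'$ are $(0,\mp\frac{\sqrt3}2)$.

If $v$ has coordinates $(x,y)$, then $|x|<\frac12$ and $|y|<\frac{\sqrt3}2$. Its squared distance to the nearer of $0$ and $u+u'$ is
$$x^2+\big(\tfrac{\sqrt3}2-|y|\big)^2<1.$$
As $|v|\ge1$, the nearer point is $u+u'$. So $v$ is interior to the Reuleaux triangle with vertices $u,u',u+u'$. That set has diameter 1, so its interior cannot contain two points at distance at least 1.

*No crossings.* Edges are shorter than 2, so no vertex lies inside an edge. Suppose that edges $[p,p+v]$ and $[q,q+w]$ with four distinct endpoints cross. After reversing the second edge if necessary, the sectors of $v$ and $w$ are equal or adjacent. They then share a bounding unit vector $u$.

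For small $\varepsilon>0$, the point $c=(1-\varepsilon)u$ is at distance less than 1 from each of $y_1=0$, $y_2=v$ and $y_3=w$. Every convex combination $x=\sum\mu_iy_i$ satisfies
$$\sum\mu_i|y_i-x|^2\le\sum\mu_i|y_i-c|^2<1 ,$$
so $x$ is at distance less than 1 from some $y_i$. By central symmetry, every point of the parallelogram with vertices $0,v,w,v+w$ is at distance less than 1 from one of its vertices.

Since the edges cross, $q+w-p$ lies in this parallelogram. Its distances to the four vertices are the distances from $p,p+v$ to $q,q+w$. These are all at least 1, a contradiction. ∎

**Proof of Theorem 2.** By Lemma 5, the sum is the expected number of edges of $G_\theta$. Lemma 4 gives the bound.

For sharpness, take unit vectors $u,v$ making an angle in $[\pi/3,2\pi/3]$. They generate a lattice with minimum distance 1. From $|u+v|^2+|u-v|^2=4$ we get $f(|u+v|)+f(|u-v|)=1$. So an $m\times m$ block of this lattice has $f$-sum $3m^2-O(m)$.

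As the angle varies, $|ju+v|$ covers $[\sqrt{j^2-j+1},\sqrt{j^2+j+1}]$. For $j=1,2,\dots$ these intervals cover $[1,\infty)$. Hence any given $\ell\ge1$ occurs at least $m^2-O(m)$ times in suitable blocks. Increasing $f(\ell)$ then violates the bound for large $m$. ∎

**Proof of Corollary 3.** Theorem 2 gives the lower bound, and Harborth's subsets of $\Lambda$ attain it. A minimizer can have no distance in $(1,\sqrt3)$, since $V>-f$ there. It therefore has the maximum number of unit distances, and [10] applies. The soft disc potentials satisfy the hypothesis because $f$ is strictly concave on $[1,\sqrt3]$. ∎

## 3. The least perimeter of a Groemer set

This section is essentially the arithmetic of [2]. We include it because we need the exact least perimeter in the exceptional case. We use Dickson's theorem [4]: *a nonnegative integer equals $w^2+3y^2+3z^2$ for some integers $w,y,z$ if and only if it is not of the form $9^j(3k+2)$.*

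**Lemma 6.** The least perimeter of an n-point Groemer set is $\beta(n)$.

*Proof.* Every Groemer set arises from a lattice triangle of side $a$ by cutting off corners of sides $c_1,c_2,c_3$. Put $z=a-c_1-c_2-c_3$. The resulting hexagon, possibly degenerate, has sides $c_i$ and $c_i+z$. Conversely, any integers for which these six numbers are nonnegative give such a hexagon. Its perimeter and number of lattice points are
$$b=2\sum c_i+3z,\qquad n=\binom{a+2}2-\sum\binom{c_i+1}2 .$$
With $w=2c_1-c_2-c_3$ and $y=c_2-c_3$, expansion gives
$$\Delta_b:=(b+3)^2+3-12n=w^2+3y^2+3z^2. \tag{3}$$
Thus $b\ge\beta_0(n)$, and $b\ne\beta_0(n)$ if (1) holds.

Conversely, suppose that (3) has an integer solution for given $b$ and $n$. Changing the sign of $w$ if necessary, we have $w\equiv b\pmod3$. Reduction modulo 4 shows that, after possibly exchanging $y$ and $z$, we have $z\equiv b$ and $w\equiv y\pmod2$. Then
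$$c_1=\frac{b-3z+2w}6,\qquad c_{2,3}=\frac{b-3z-w\pm3y}6$$
are integers. By Cauchy–Schwarz, all $c_i$ and $c_i+z$ are at least $(b-\sqrt{7\Delta_b})/6$. Being integers, they are nonnegative provided that
$$7\Delta_b<(b+6)^2. \tag{4}$$
They then define a Groemer set of perimeter $b$, which has n points by (3).

If (1) fails, take $b=\beta_0(n)$. Then (3) is solvable. Also $\Delta_b<2b+5$, which implies (4).

Now suppose (1) holds. Since $\Delta_{\beta_0}\equiv\beta_0^2\pmod 3$, we have $j\ge1$ and $3\mid\beta_0$. Also $\Delta_{\beta_0}\equiv0$ or $3\pmod4$, which excludes the values 18 and 45. Hence $72\le\Delta_{\beta_0}<2\beta_0+5$.

Take $b=\beta_0+1\ge35$. Then $\Delta_b\equiv1\pmod3$, so (3) is solvable. Finally $\Delta_b<4b+8$, which implies (4) for $b\geq 35$. ∎

## 4. Elementary estimates

Put $\lambda=(2-\sqrt3)/4=0.0669\ldots$ and write $|T|$ for the area of a triangle $T$.

**Lemma 7.** If $T$ has sides at least 1 and circumradius less than 1, then
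$$|T|-\frac{\sqrt3}4\ \ge\ \lambda\sum(\ell^2-1),$$
where the sum runs over the lengths of the sides not opposite an obtuse angle. The inequality is strict if $T$ is obtuse.

*Proof.* Write the squared sides as $1+x$, $1+y$, $1+z$, with $0\le x\le y\le z<3$.

Suppose $T$ is not obtuse. Put $S=x+y+z<9$ and $d=z-x-y$, so that $-x\le d\le1$. Heron's formula reads
$$16|T|^2=3+2S+4xy-d^2 .$$
If $d\le0$, then $d^2\le4xy$. If $d>0$, then $d^2\le\min\{1,S\}$. Hence
$$4|T|\ge\sqrt{3+S}\quad(0\le S\le1),\qquad 4|T|\ge\sqrt{2+2S}\quad(1\le S\le9).$$
We need $4|T|\ge\sqrt3+(2-\sqrt3)S$. By concavity it suffices to check $S=0,1,9$. The first two give equality, and the last is $\sqrt{20}>18-8\sqrt3$.

Suppose $T$ is obtuse. The hypotheses force all angles to exceed $\pi/6$, so the obtuse angle is less than $2\pi/3$. Also $x+y<z-1<2$. Therefore
$$|T|>\frac{\sqrt3}4\sqrt{(1+x)(1+y)}\ge\frac{\sqrt3}4\Big(1+\frac{x+y}3\Big).$$
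This suffices, since $\sqrt3/12>\lambda$. ∎

**Lemma 8.** Let $T$ have an obtuse angle $\pi-\psi_T$ between sides $\ell_1,\ell_2\ge1$, and let $\ell_3$ be its third side. Then
$$\sigma(T):=|T|-\frac{\ell_1+\ell_2-\ell_3}2>\lambda\,\frac{3\psi_T}\pi .$$

*Proof.* Write $\psi=\psi_T\in(0,\pi/2)$. By the law of cosines,
$$\frac{\ell_1+\ell_2-\ell_3}2=\frac{\ell_1\ell_2(1-\cos\psi)}{\ell_1+\ell_2+\ell_3}\le\frac{\ell_1\ell_2\sin\psi}3 .$$
So $\sigma(T)\ge\frac16\sin\psi\ge\psi/(3\pi)$. It remains to note that $9\lambda<1$. ∎

Let $g=1-f$, the probability that a pair is not joined in $G_\theta$. We need two bounds:
$$g(\ell)\le\tfrac32(\ell-1)\quad(\ell\ge1),\qquad g(\ell)\le\tfrac12(\ell^2-1)\quad(\ell\ge\sqrt2). \tag{5}$$

Both are clear for $\ell\ge\sqrt3$. On $[1,\sqrt3]$ the function $g$ is convex, so $g(\ell)\le(\ell-1)/(\sqrt3-1)$, which gives the first. For the second, write $\ell^2=2+2\sin\tau$ with $0\le\tau\le\pi/6$. Then
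$$g(\ell)=\tfrac12+3\tau/\pi\le\tfrac12+\sin\tau=\tfrac12(\ell^2-1).$$

## 5. Proof of Theorem 1

For a separated n-point set $X$, put
$$\Phi(X)=\operatorname{area}(\operatorname{conv}X)+\tfrac12\operatorname{per}(\operatorname{conv}X),\qquad W(X)=\frac{\Phi(X)-\frac{\sqrt3}2(n-1)}\lambda .$$
By Steiner's formula, the convex hull of the unit discs centred at $2X$ has area
$$4\Phi(X)+\pi=2\sqrt3(n-1)+(2-\sqrt3)W(X)+\pi .$$
By Pick's formula, $W(X)$ is the perimeter of $X$ when $X$ is a Groemer set.

Since $\Phi$ is continuous and $\Phi(X)\ge\operatorname{diam}X$, a minimizer exists. Let $X$ be any minimizer. Lemma 6 gives
$$W(X)\le\beta(n). \tag{6}$$
By the same lemma, it suffices to show that $X$ is a Groemer set. If $X$ is collinear, minimality forces its consecutive distances to be 1, and we are done. So assume that it is not.

### Step 1. Peeling off large triangles

Every point of $\operatorname{conv}X$ is at distance less than 1 from $X$. Otherwise we could move a vertex of the hull to that point and decrease $\Phi$.

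Take a Delone triangulation of $\operatorname{conv}X$ with vertex set $X$. Its open circumdiscs contain no point of $X$, and the two angles opposite an interior edge sum to at most $\pi$. Call a triangle *small* if its circumradius is less than 1, and *large* otherwise.

The circumcentre of a large triangle $T$ is at distance at least 1 from $X$, so it lies outside $\operatorname{conv}X$. Hence $T$ has an obtuse angle $\gamma$. Call the opposite side the *base* of $T$.

Suppose this base is also a side of a triangle $T'$, with opposite angle $\gamma'$. Then $\gamma'\le\pi-\gamma<\pi/2$. By the law of sines, the circumradius of $T'$ is at least that of $T$. So $T'$ is large. Since $\gamma'$ is acute, the base of $T'$ is strictly longer than the base of $T$.

Now delete the large triangles, each together with its base, in order of decreasing base length. When a triangle is deleted, its base lies on the current outer boundary. In the counterclockwise boundary walk, the base is replaced by the other two sides.

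What remains is a connected plane graph $K$ on $X$ whose bounded faces are the small triangles. Let it have $e$ edges and $t$ bounded faces, and let its outer boundary walk have $b$ steps. An edge may occur twice in this walk. Euler's formula and $2e=3t+b$ give
$$e=3n-3-b,\qquad t=2n-2-b. \tag{7}$$
Tracking area and perimeter through the deletions, and using (7), we obtain the identity
$$\lambda W(X)=\lambda b+\sum_{T\text{ small}}\Big(|T|-\frac{\sqrt3}4\Big)+\sum_{\text{boundary steps}}\frac{\ell-1}2+\sum_{T\text{ large}}\sigma(T). \tag{8}$$

### Step 2. Compensation

We distribute the first two sums in (8) among the edges of $K$. An edge of length $\ell$ receives $(\ell-1)/2$ for each occurrence in the boundary walk. It also receives $\lambda(\ell^2-1)$ from each adjacent small triangle in which the opposite angle is not obtuse. By Lemma 7, the triangles can afford this.

Every edge receives at least $2\lambda g(\ell)$. This follows from (5) in each of three cases.

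1. An edge on the boundary walk receives at least $(\ell-1)/2\ge3\lambda(\ell-1)$.
2. An interior edge with no obtuse opposite angle receives $2\lambda(\ell^2-1)\ge3\lambda(\ell-1)$.
3. An interior edge opposite an obtuse angle has $\ell>\sqrt2$. By the Delone property, the other opposite angle is acute. The neighbouring triangle therefore pays $\lambda(\ell^2-1)\geq 2\lambda g(\ell)$.

In cases 1 and 2 the inequality is strict if $\ell>1$. In case 3, Lemma 7 is strict for the obtuse triangle. Together with Lemma 8, this gives
$$W(X)\ \ge\ b+2\sum_{\text{edges of }K}g(\ell)+\sum_{T\text{ large}}\frac{3\psi_T}\pi . \tag{9}$$

Equality in (9) requires that there be no large triangles and that all edges have length 1. In that case $\operatorname{conv}X$ is triangulated by unit equilateral triangles, so $X$ is a Groemer set.

### Step 3. Rounding

Let $M_\theta$ be the number of edges of $K$ that are not in $G_\theta$. Let $N_\theta$ be the total size of the acute angles of all large triangles. The two acute angles of such a triangle sum to $\psi_T$. So, by Lemma 5, the right side of (9) is the expectation of $b+2M_\theta+N_\theta$.

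We claim that for every θ,
$$b+2M_\theta+N_\theta\ge\beta(n). \tag{10}$$

Apply Lemma 4 to the θ-graph $K\cap G_\theta$, which has n vertices and $e-M_\theta$ edges. By (7), this gives $b+M_\theta\ge\beta_0(n)$. Since $\beta(n)\le\beta_0(n)+1$, this proves (10) unless $M_\theta=N_\theta=0$.

Suppose then that $M_\theta=N_\theta=0$. We construct an n-point Groemer set of perimeter $b$.

Identify $\Lambda$ with $\mathbb Z[\omega]$, where $\omega=\exp(i\pi/3)$. Give each directed Delone edge the label $\omega^j$, where $j$ is the number of its sector. Reversing an edge negates its label.

Since $M_\theta=0$, the graph $K$ is a θ-graph. Each angle of a small triangle therefore has size exactly 1, and each exterior angle has size 2. The labels around the triangle, read counterclockwise, are thus $\omega^j,\omega^{j+2},\omega^{j+4}$ for some $j$.

These labels sum to zero around every bounded face of $K$. Hence there is a map $\zeta:X\to\Lambda$ such that $\zeta(q)-\zeta(p)$ is the label of $pq$ for every directed edge of $K$. It sends each small triangle to a positively oriented unit lattice triangle.

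By convexity, the labels along the boundary of $\operatorname{conv}X$ occur in the cyclic order $1,\omega,\dots,\omega^5$, each repeated some number of times, possibly zero. Since $N_\theta=0$, each deletion in Step 1 replaces a boundary edge by two edges with that same label. So the labels along the boundary walk of $K$ are ordered in the same way.

The image of this closed walk under $\zeta$ is therefore the counterclockwise boundary of a convex lattice polygon $H$, possibly a segment. Its sides have lattice directions, and its perimeter is $b$.

As a sum of directed edges, the boundary walk equals the sum of the boundaries of the small triangles. The shoelace formula then gives $\operatorname{area}H=t\sqrt3/4$. By Pick's formula and (7),
$$|\Lambda\cap H|=\frac t2+\frac b2+1=n .$$
This count also holds when $H$ is a segment. So $\Lambda\cap H$ is an n-point Groemer set of perimeter $b$. Lemma 6 gives $b\ge\beta(n)$, which proves (10).

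### Conclusion

Taking expectations in (10) shows that the right side of (9) is at least $\beta(n)$. By (6), equality holds in (9). Hence $X$ is a Groemer set, and its perimeter is $W(X)=\beta(n)$. ∎
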